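\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IS}{\mathbb{S}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\madm}{m_{ADM}}
\newcommand{\bg}{\bar g}
\newcommand{\tg}{\tilde g}
\newcommand{\tk}{\tilde k}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pd}{\partial}

\title{Optimal Stability of the Spacetime Penrose Inequality\\ in Cohomogeneity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

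We prove a quantitative stability theorem for the spacetime Penrose inequality for asymptotically flat initial data of cohomogeneity one, in every dimension $n\geq3$. We assume the dominant energy condition and an outermost horizon, but no uniform bounds on the data. If the ADM mass exceeds the Penrose bound by a factor $1+\delta$, then outside a collar of the horizon the data are close to a slice of the exact Schwarzschild spacetime. The metrics are close in $C^0$ and the second fundamental forms in $L^1_{loc}$, at the rate $\sqrt{\delta\log(1/\delta)}$. In spherical symmetry the metrics are $O(\delta)$ close all the way to the horizon, and the second fundamental forms obey a pointwise estimate. Both rates for the metric are optimal, and $L^1$ cannot be replaced by any higher Lebesgue space. We also remove the bounded expansion hypothesis from Schaal's stability theorem for the Jang surface, and strengthen its conclusion to Lipschitz convergence.

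\section{Introduction}

Penrose \cite{Pen} proposed that the ADM mass of an asymptotically flat initial data set satisfying the dominant energy condition is at least the mass $m_0$ of a Schwarzschild black hole with the same horizon area. Equality should hold only for slices of the Schwarzschild spacetime. The stability problem asks whether data which nearly achieve equality are close to such a slice, and how close. We answer these questions for data of cohomogeneity one, that is, data invariant under a compact group whose orbits are hypersurfaces.

The time symmetric inequality is due to Huisken and Ilmanen \cite{HI} and Bray \cite{Bray} in dimension three, and to Bray and Lee \cite{BL} in dimensions below eight. In spherical symmetry the spacetime inequality was proved by Malec and \'O Murchadha \cite{MO} and Hayward \cite{Hay}, and its rigidity by Bray and Khuri \cite{BK} and Bryden, Khuri and Sormani \cite{BKS}. Khuri and Kunduri \cite{KK} extended it to unitary cohomogeneity one actions, and treated the symplectic and $\mathrm{Spin}(9)$ actions in the time symmetric case. Further special classes appear in \cite{Dong2,BDKS}, and a proof of the general inequality and its rigidity has been announced in \cite{OAI}. We do not use these recent results.

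Less is known about stability. Lee and Sormani \cite{LS} showed that a rotationally symmetric, time symmetric manifold with $\madm\le(1+\delta)m_0$ is $O(\sqrt\delta)$ close in the Lipschitz sense to a Schwarzschild space with a cylinder appended, and that the cylinder can be arbitrarily long. Mantoulidis and Schoen \cite{MS} showed that without rotational symmetry the horizon need not be nearly round. Dong \cite{Dong1} proved stability of the three dimensional Riemannian inequality without symmetry, after removing negligible regions. Stability of the spacetime positive mass theorem in spherical symmetry was established in \cite{BKS}.

The closest work to ours is that of Schaal \cite{Sch}. She considers spherically symmetric data with uniform asymptotics and uniformly bounded null expansions. She proves that such data embed in an auxiliary static spacetime, whose time slice converges to that of Schwarzschild in the volume preserving intrinsic flat sense on annuli away from the horizon. The warping factor converges in $L^2_{loc}$, and the second fundamental forms become close in a weighted $L^2$ norm. The bound on the expansions is described there as indispensable for the argument.

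In this paper we remove both uniformity assumptions, allow every cohomogeneity one action, and obtain $C^0$ estimates with optimal rates. We also compare the data themselves with a slice of the exact Schwarzschild spacetime. This is a different matter from the convergence of an auxiliary spacetime, because the data may be arbitrarily close to null. In spherical symmetry no appended cylinder is needed, since a long neck is approximated by a slice which enters the black hole.

There are two main steps. The first is a modified Hawking mass, which is monotone for all the actions. The usual Hawking mass is not monotone for the symplectic and $\mathrm{Spin}(9)$ actions, and we correct it by an explicit function on the space of homogeneous metrics. This is modelled on the superpotentials of Boucher \cite{Bou} and Townsend \cite{Tow}. For $\mathrm{SU}(2)$, the usual Hawking mass was already used for orbital stability by Dafermos and Holzegel \cite{DH}. The second step is to choose as comparison the Schwarzschild slice whose metric and second fundamental form have the same radial parts as the data. The radial part of $k$, over which we have no control, then cancels from the equations for the ratios of the null expansions. In spherical symmetry our evolution equations for the expansions are the classical ones, as in \cite{MO}.

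Section \ref{setup} contains the hypotheses and the theorems, and Section \ref{background} recalls background material. In Section \ref{prelims} we construct the monotone mass, and in Section \ref{orbits} we deduce that the orbits are nearly round. The comparison slice is built in Section \ref{development}. The stability theorems are proved in Section \ref{proofs}, and the examples showing optimality are given in Section \ref{examples}.

\section{Setup and Theorem Statements}\label{setup}

Let $n\ge3$, and write $N=n-1$ and $\nu=n-2$. Let $d\Omega^2$ be the unit round metric on $\IS^N$ and $\omega_N$ its volume. Fix a closed connected group $G\subset\mathrm{SO}(n)$ acting transitively on $\IS^N$. We consider smooth $G$-invariant data $(M,g,k)$ with
\begin{equation}
M=[0,\infty)\times\IS^N,\qquad g=ds^2+\rho(s)^2\gamma_s ,
\end{equation}
where $\gamma_s$ is a $G$-invariant metric of volume $\omega_N$. This is the standard form of cohomogeneity one data with horizon boundary \cite[Section 2]{KK}. Spherical symmetry is the case $G=\mathrm{SO}(n)$. The energy and momentum densities are defined by
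\begin{equation}
16\pi\mu=R_g+(\tr_gk)^2-|k|_g^2,\qquad 8\pi J=\operatorname{div}_g\big(k-(\tr_gk)g\big).
\end{equation}
Let $H$ be the mean curvature of the orbit $S_s=\{s\}\times\IS^N$, and let $\Theta_\pm=H\pm\tr_{S_s}k$ be its null expansions. We call the data \emph{admissible} if the following hold.
\begin{enumerate}
\item The dominant energy condition $\mu\ge|J|_g$ is satisfied.
\item The boundary is an outermost apparent horizon: $\Theta_+\Theta_-=0$ at $s=0$, and $\Theta_\pm>0$ for $s>0$.
\item The data are asymptotically flat: $\mu$ is integrable, and in an equivariant chart at infinity $g_{ij}-\delta_{ij}=O_2(|x|^{-\tau})$ and $k_{ij}=O_1(|x|^{-\tau-1})$ for some $\tau>\nu/2$.
\end{enumerate}
None of our estimates depends on the constants in the third condition. The ADM momentum is a $G$-invariant vector and so vanishes. Hence $\madm$ equals the ADM energy. Since $H>0$ in the interior, $\rho$ is strictly increasing. Set
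\begin{equation}
\rho_0=\rho(0),\qquad m_0=\tfrac12\rho_0^{\nu},\qquad \phi_S=\sqrt{1-(\rho_0/\rho)^\nu}.
\end{equation}

A \emph{symmetric embedding} into a Schwarzschild spacetime is a spacelike embedding of the form $(s,\theta)\mapsto(c(s),\theta)$, where $c$ is a curve in the two dimensional space of symmetry spheres. We denote the induced metric, second fundamental form and null expansions by $\tg$, $\tk$ and $\widetilde\Theta_\pm$.

\begin{theorem}\label{thm:main}
There are positive constants $\delta_0,\Lambda,C$, depending only on $n$, with the following property. Let $(M,g,k)$ be admissible with $\madm\le(1+\delta)m_0$ and $0<\delta\le\delta_0$, and set
\[
M_\delta=\{\rho^{\nu}\ge(1+\Lambda\delta)\rho_0^\nu\}.
\]
Then there is a symmetric embedding of $M_\delta$ into the Schwarzschild exterior of mass $\madm$ such that $\tg(\pd_s,\pd_s)=1$, $\tk(\pd_s,\pd_s)=k(\pd_s,\pd_s)$, and
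\begin{align}
|\tg-g|_g^2&\le C\delta\,(\rho_0/\rho)^{\nu}\log(2/\phi_S^2),\label{main-g}\\
\big|\widetilde\Theta_\pm/\Theta_\pm-1\big|&\le C\delta\,\phi_S^{-2},\label{main-theta}\\
\int_{M_\delta}\frac{\phi_S^2}{\rho H}\,|\tk-k|_g^2\,d\omega_g&\le C\delta\, m_0.\label{main-k}
\end{align}
In particular, for each $A>\rho_0$,
\begin{equation}\label{main-L1}
\|\tg-g\|_{C^0(M_\delta,g)}+\|\tk-k\|_{L^1(M_\delta\cap\{\rho\le A\},g)}\le C(n,\rho_0,A)\sqrt{\delta\log(1/\delta)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sph}
If the data in Theorem \ref{thm:main} are spherically symmetric, then the embedding extends to a symmetric embedding of all of $M$ into the extended Schwarzschild spacetime of mass $\madm$, and
\begin{equation}\label{sph}
|\tg-g|_g\le C\delta\quad\text{on }M,\qquad\qquad |\tk-k|_g\le C\delta\,\phi_S^{-2}H\quad\text{on }M_\delta .
\end{equation}
\end{theorem}

If the expansions are bounded, as in \cite{Sch}, then so is $H$. In that case \eqref{sph} gives uniform convergence of the second fundamental forms at a linear rate away from the horizon. For the role of $k$, recall that a spherically symmetric metric by itself embeds isometrically in any Schwarzschild spacetime whose mass exceeds the supremum of its Hawking masses \cite{OR}. The content of Theorem \ref{thm:sph} is that $g$ and $k$ are approximated together.

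The next theorem concerns the objects studied in \cite{Sch}. These are the Bray--Khuri Jang surface $(\Sigma,\bg)$, its warping factor $\phi$, and the second fundamental form $\pi$ of the data in $(\Sigma\times\IR,\bg-\phi^2dt^2)$. They are recalled in Section \ref{sec:jang}. Let $\rho_S(\bar s)$ be the area radius of the Schwarzschild space of mass $m_0$ at distance $\bar s\ge0$ from its horizon, and put $\rho_S=\rho_0$ for $\bar s<0$. Thus $d\bar s^2+\rho_S^2\,d\Omega^2$ is Schwarzschild space with a cylinder appended.

\begin{theorem}\label{thm:jang}
Let the data in Theorem \ref{thm:main} be spherically symmetric, and let $(\Sigma,\bg)$ be a Jang surface satisfying the horizon boundary condition.
\begin{enumerate}
\item[(i)] Everywhere on $\Sigma$ we have $|k-\pi|^2_{\bg}\le2nN\delta m_0\,\rho^{-n}$. Also $\int_\Sigma\phi|k-\pi|_{\bg}^2\,d\omega_{\bg}\le2N\omega_N\delta m_0$.
\item[(ii)] There is an arc length coordinate in which $\bg=d\bar s^2+\rho^2d\Omega^2$ and $|\rho_S(\bar s)/\rho-1|\le C\sqrt\delta$ on all of $\Sigma$.
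\item[(iii)] Let $\rho_0<A_1<A_2$. Let $U$ and $\widetilde U$ be the annuli $\{A_1\le\rho\le A_2\}$ in $\Sigma$ and in the Schwarzschild space of mass $m_0$. Then, as $\delta\to0$,
\[
d_{\mathcal{VF}}(U,\widetilde U)+\|\phi-\phi_S\|_{L^2(U,\bg)}=O(\sqrt\delta).
\]
The constant depends only on $n,\rho_0,A_1,A_2$, and is locally uniform in $A_1,A_2$.
\end{enumerate}
\end{theorem}

Here $d_{\mathcal{VF}}$ is the intrinsic flat distance \cite{SW} plus the difference of the volumes. By (ii), the inner radius $a(\epsilon_1)$ of the annuli in \cite{Sch} tends to $\rho_0+\epsilon_1$. So Theorem \ref{thm:jang} contains the main theorem of \cite{Sch}, without its uniformity assumptions. We do not claim that the rate $\sqrt\delta$ in this theorem is optimal.

Our last theorem shows that the first two are sharp. By a \emph{comparison slice} on a region of $M$ we mean a pair $(\tg,\tk)$ with $g/2\le\tg\le2g$, induced by a symmetric embedding into a maximally extended Schwarzschild spacetime of any mass in $[m_0/2,2m_0]$.

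\begin{theorem}\label{thm:sharp}
There is $c=c(n)>0$ such that, for all small $\delta$, there are admissible data with $\rho_0=1$ and $\madm\le(1+\delta)m_0$ of each of the following kinds.
\begin{enumerate}
\item[(a)] Spherically symmetric data for which $\sup(|\tg-g|_g+|\tk-k|_g)\ge c\delta$ for every comparison slice on $\{2\le\rho\le5\}$.
\item[(b)] For even $n$, time symmetric vacuum data for which $\sup|\tg-g|_g\ge c\sqrt{\delta\log(1/\delta)}$ for every comparison slice on $M_\delta$. Also, time symmetric vacuum data whose horizon is a fixed non-round sphere, independent of $\delta$.
\item[(c)] Given $r>1$ and $B>0$, spherically symmetric data for which $\|\tk-k\|_{L^r}\ge B$ for every comparison slice on $\{2\le\rho\le3\}$.
\item[(d)] Given $B>0$, spherically symmetric data for which $\|\tk-k\|_{L^1}\ge B$ for every comparison slice on $M\setminus M_\delta$.
\end{enumerate}
\end{theorem}

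The hypotheses are scale invariant, so from now on $\rho_0=1$ and $2m_0=1$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n$. A prime on a function of $s$ denotes $d/ds$, and a subscript $\rho$ denotes $d/d\rho$.

\section{Background}\label{background}

\subsection{Homogeneous Metrics on Spheres}

Let $\mathcal M$ be the space of $G$-invariant metrics of volume $\omega_N$ on $\IS^N$. We measure a tangent vector $\dot\gamma$ at $\gamma$ by its pointwise norm $|\dot\gamma|_\gamma$. Define
\[
\cR(\gamma)=\frac{R_\gamma}{N\nu},\qquad \fd(\gamma)=\Big(\sum_i\log^2\lambda_i\Big)^{1/2},
\]
where the $\lambda_i$ are the eigenvalues of $\gamma$ relative to $d\Omega^2$. The function $\fd$ is the distance to $d\Omega^2$ in the symmetric space of inner products at a point, so it is $1$-Lipschitz. The round metric is Einstein, so it is a critical point of $\cR$, with value $1$.

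We use Ziller's description of $\mathcal M$ \cite{Zil}; the scalar curvatures are also tabulated in \cite{BLP}. After passing to a transitive subgroup, either $\mathcal M=\{d\Omega^2\}$ or $G$ preserves a Hopf fibration with fiber dimension $d$ and base dimension $\ell=N-d$. The possibilities are
\[
d=1,\ G=\mathrm{SU}(n/2),\ n\geq6;\qquad d=3,\ G=\mathrm{Sp}(n/4);\qquad d=7,\ G=\mathrm{Spin}(9),\ n=16 .
\]
The case $d=3$, $\ell=0$ is that of left invariant metrics on $\IS^3$. Each $\gamma\in\mathcal M$ has the form $t^{-d/N}\hat\gamma$. Here $\hat\gamma$ keeps the vertical and horizontal spaces orthogonal, equals $d\Omega^2$ horizontally, and has vertical eigenvalues $t_1,\dots,t_d$ with geometric mean $t$. When $\ell=0$ we take $t=1$. The $t_i$ are all equal unless $d=3$. The scalar curvature is
\begin{equation}\label{ziller}
R_{\hat\gamma}=R_{\rm fib}+\ell(\ell+3d-1)-\ell\sum_it_i,\qquad
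R_{\rm fib}=\begin{cases}d(d-1)/t,&d=1,7,\\[2pt] 2t^{-3}\big(2\sum_{i<j}t_it_j-\sum_it_i^2\big),&d=3.\end{cases}
\end{equation}
The formula with $d=1$ also holds for the Berger metrics on $\IS^3$. In all cases the equivariant diffeomorphisms of $\IS^N$ are multiplications by unit real, complex or quaternionic scalars, so they preserve $d\Omega^2$.

\subsection{Slices of Static Spacetimes}\label{sec:slices}

Consider a spacetime $h+\varrho^2d\Omega^2$, where $h$ is $-\Phi(\varrho)dt^2+\Phi(\varrho)^{-1}d\varrho^2$ or one of its usual extensions. Then $|\nabla\varrho|^2=\Phi$ and $\operatorname{Hess}_h\varrho=\frac12\Phi_\varrho\,h$. Take a spacelike curve with arc length $\tilde s$, unit tangent $T$ and future unit normal $\mathbf n$. Let $\trho$ be the value of $\varrho$ along it, and define
\[
\tilde a=T(\varrho),\qquad\tilde b=\mathbf n(\varrho),\qquad\nabla_T\mathbf n=\tk_nT .
\]
The corresponding slice has
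\begin{equation}
\tg=d\tilde s^2+\trho^2d\Omega^2,\qquad\tk=\tk_n\,d\tilde s^2+\trho\,\tilde b\,d\Omega^2 .
\end{equation}
Differentiating $\tilde a$ and $\tilde b$ along the curve gives
\begin{equation}\label{static}
\frac{d\tilde a}{d\tilde s}=\tk_n\tilde b+\tfrac12\Phi_\varrho(\trho),\qquad\frac{d\tilde b}{d\tilde s}=\tk_n\tilde a,\qquad\tilde a^2-\tilde b^2=\Phi(\trho).
\end{equation}

For the Schwarzschild spacetime of mass $\madm$ we write
\[
F_*(\varrho)=1-2\madm\varrho^{-\nu},\qquad\kappa_*(\varrho)=\tfrac12\,dF_*/d\varrho=\nu\madm\varrho^{-\nu-1}.
\]
If $\tilde s=s$, $\tp=\tilde a+\tilde b$ and $\tq=\tilde a-\tilde b$, then \eqref{static} becomes
\begin{gather}
\trho'=\tfrac12(\tp+\tq),\qquad\tp'=\tk_n\tp+\kappa_*(\trho),\qquad\tq'=-\tk_n\tq+\kappa_*(\trho),\label{vac}\\
\tp\tq=F_*(\trho).\label{vac-constraint}
\end{gather}
We need a converse. Use the ingoing form $h=-F_*dV^2+2\,dV\,d\varrho$. Suppose that $\tq(s)>0$ and $\trho(s)>0$ are smooth and satisfy
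\begin{equation}\label{EF}
\trho'=\tfrac12\big(\tq+F_*(\trho)/\tq\big).
\end{equation}
Then the curve with $V'=1/\tq$ and $\varrho=\trho$ has unit speed, and it is embedded because $V$ increases. Along it $T-\mathbf n=\tq\,\pd_\varrho$, so $\tilde a-\tilde b=\tq$. The last equation in \eqref{vac} determines $\tk_n$ from $\trho$ and $\tq$. Hence every solution of \eqref{vac} and \eqref{vac-constraint} with $\tq>0$ comes from a symmetric embedding.

\subsection{The Generalized Jang Equation}\label{sec:jang}

Let the data be spherically symmetric, and write $a=\rho'$ and $k=k_nds^2+\rho b\,d\Omega^2$. Let $\Sigma$ be the interior of $M$. Given $v:(0,\infty)\to(-1,1)$, define
\[
\phi=a\sqrt{1-v^2},\qquad\phi f'=\frac v{\sqrt{1-v^2}},\qquad\bg=g+\phi^2df^2=\frac{ds^2}{1-v^2}+\rho^2d\Omega^2=\frac{d\rho^2}{\phi^2}+\rho^2d\Omega^2 .
\]
The graph $t=f$ is an isometric copy of $(\Sigma,g)$ in the spacetime $\bg-\phi^2dt^2$, and along it $\mathbf n(\rho)=va$. By \eqref{static} with $\Phi=\phi^2$, its second fundamental form is $\pi=\pi_nds^2+\rho va\,d\Omega^2$, where $\pi_n=(va)_\rho$. The generalized Jang equation of \cite{BK} says that $\tr_{\bg}(\pi-k)=0$, that is,
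\begin{equation}\label{jang}
(1-v^2)(\pi_n-k_n)+\frac{Nu}\rho=0,\qquad u:=va-b .
\end{equation}
The horizon boundary condition is $v(0)=1$ at a past horizon and $v(0)=-1$ at a future horizon. We use only its consequence that $u\to0$ as $s\to0$, which is automatic if $H(0)=0$. Under the fall-off conditions of \cite{Sch}, a smooth solution with $|v|<1$ and this boundary behavior exists \cite{BK,BKS}. Theorem \ref{thm:jang} applies to any such solution.

\section{Preliminaries}\label{prelims}

Let $a=\rho'$. The second fundamental form of an orbit is $\rho a\gamma+\hat L$, where $\hat L=\frac12\rho^2\gamma'$. The tensor $\hat L$ is trace free because the volume form of $\gamma_s$ does not depend on $s$. Decompose
\[
k=k_n\,ds^2+ds\otimes\varpi+\varpi\otimes ds+\rho b\,\gamma+\hat k,
\]
with $\varpi$ and $\hat k$ tangential and $\hat k$ trace free. Define
\begin{equation}
p=a+b,\qquad q=a-b,\qquad F=pq,\qquad m=\tfrac12\rho^\nu(1-F).
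\end{equation}
Thus $H=Na/\rho$, $\Theta_+=Np/\rho$ and $\Theta_-=Nq/\rho$, and $m$ is the spacetime Hawking mass of the orbit. For $s>0$ we use the weights
\[
w_+=\frac p{2a},\qquad w_-=\frac q{2a},
\]
which are positive and sum to $1$. We write $J_s=J(\pd_s)$.

\begin{lemma}\label{lem:constraints}
Let $E_\pm=\frac\rho{2N}\big(16\pi(\mu\pm J_s)+|\hat L\pm\hat k|_g^2+2|\varpi|_g^2\big)\ge0$. Then
\begin{equation}\label{pq}
p'=k_np+\frac\nu{2\rho}(\cR-F)-E_+,\qquad q'=-k_nq+\frac\nu{2\rho}(\cR-F)-E_- .
\end{equation}
Consequently, with $D=2w_-E_++2w_+E_-$,
\begin{equation}\label{Feq}
F_\rho=\frac\nu\rho(\cR-F)-D,\qquad 2m_\rho=\nu\rho^{\nu-1}(1-\cR)+\rho^\nu D .
\end{equation}
Moreover,
\begin{equation}\label{Dlower}
D\ge\frac{\rho F}{4N}|\gamma_\rho|_\gamma^2\qquad\text{and}\qquad D\ge\frac{\rho F}{Na^2}\big(|\hat k|_g^2+2|\varpi|_g^2\big).
\end{equation}
Finally, $m\to\madm$ and $\rho^\nu\fd^2\to0$ at infinity.
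\end{lemma}

\begin{proof}
The Gauss and Riccati equations give
\[
R_g=\frac{N\nu(\cR-a^2)}{\rho^2}-\frac{2Na'}\rho-|\hat L|^2 .
\]
We also have
\[
(\tr k)^2-|k|^2=\frac{2Nk_nb}\rho+\frac{N\nu b^2}{\rho^2}-|\hat k|^2-2|\varpi|^2 .
\]
The divergence of $\varpi$ on an orbit is a constant with integral zero, so it vanishes. Hence
\[
8\pi J_s=k_n'+Hk_n-\frac{Nab}{\rho^2}-\langle\hat k,\hat L\rangle-\Big(k_n+\frac{Nb}\rho\Big)'=\frac N\rho(ak_n-b')-\langle\hat k,\hat L\rangle .
\]
Solving for $a'$ and $b'$ gives \eqref{pq}, and \eqref{Feq} follows from $F=pq$.

Since $w_+-w_-=b/a$ and $1-b^2/a^2=F/a^2$,
\[
w_-|\hat L+\hat k|^2+w_+|\hat L-\hat k|^2=|\hat L|^2+|\hat k|^2-\frac{2b}a\langle\hat L,\hat k\rangle\ge\frac F{a^2}\max\big(|\hat L|^2,|\hat k|^2\big).
\]
Together with $|\hat L|_g=\frac a2|\gamma_\rho|_\gamma$ and $F\le a^2$, this proves \eqref{Dlower}.

In the chart at infinity the orbits are the spheres $|x|=r$. Thus $\fd$ and $b$ are $O(r^{-\tau})$. Let $h_1(r)$ be the radial component of $g_{ij}-\delta_{ij}$, and $h_2(r)$ its tangential trace. Then $\rho=r+rh_2/(2N)+O_1(r^{1-2\tau})$ and $|\nabla r|_g=1-h_1/2+O(r^{-2\tau})$, so
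\[
1-a^2=h_1-(rh_2)_r/N+O(r^{-2\tau}).
\]
Up to a tangential divergence, the ADM integrand is $\frac Nr\big(h_1-(rh_2)_r/N\big)$. As $2\tau>\nu$, it follows that $m\to\madm$.
\end{proof}

When $d=3$, $\ell>0$ or $d=7$, the function $\cR$ is unbounded above, and so \eqref{Feq} does not make $m$ monotone. The next lemma supplies the correction.

\begin{lemma}\label{lem:W}
There are a constant $c>0$ and a smooth function $W\ge1$ on $\mathcal M$, with $W(d\Omega^2)=1$, such that
\begin{equation}\label{super}
W^2-\cR-(1+c)\frac{4N}\nu|\nabla W|^2\ge c\,W^2\min(1,\fd)^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $\mathcal M$ is a point, take $W=1$. Otherwise let $\Delta=1-(\min t_i/\max t_i)^{1/3}$, which vanishes unless $d=3$. For $d=3$, put $z_i=t_i^{2/3}$ with $z_1\ge z_2\ge z_3$, so that $z_1z_2z_3=t^2$. Schur's inequality $\sum z_i^3+3z_1z_2z_3\ge\sum_{i<j}z_iz_j(z_i+z_j)$ gives
\[
\sum_it_i^2+3t^2-2\sum_{i<j}t_it_j\ge\sum_{i<j}z_iz_j(\sqrt{z_i}-\sqrt{z_j})^2\ge z_1^2z_3\Delta^2\ge t^2\Delta^2 .
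\]
Hence $R_{\rm fib}\le(6-2\Delta^2)/t$. Also $\sum t_i\ge dt$. With $\beta=\ell/(2N)$, formula \eqref{ziller} therefore gives, in every case,
\begin{equation}\label{R0}
\cR\le\cR_0-\frac{2t^{-2\beta}\Delta^2}{N\nu},\qquad\cR_0:=\frac{t^{-2\beta}}{N\nu}\big(d(d-1)+\ell(\ell+3d-1)t-d\ell t^2\big).
\end{equation}
At $t=1$ the function $\cR_0$ equals $1$ and has zero derivative. From the definition of $\fd$,
\begin{equation}\label{dist}
\min(1,\fd)\le C(|t-1|+\Delta)\qquad\text{when }\tfrac12\le t\le2 .
\end{equation}

If $\ell=0$, then $1-\cR\ge\Delta^2/3$, so $W=1$ works. If $d=1$, then $\cR=t^{1/N}(N+1-t)/N$. This function is increasing for $t<1$, is decreasing for $t>1$, and has a nondegenerate maximum at $t=1$. So $W=1$ works again.

In the remaining cases $d>1$ and $\ell>0$. Put $\alpha=1-\beta=(N+d)/(2N)$ and
\begin{equation}
W=\alpha t^{-\beta}+\beta t^\alpha=t^{-\beta}(\alpha+\beta t).
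\end{equation}
Then $W\ge1$ by the weighted inequality of arithmetic and geometric means. The differential of $\log t$ in the direction $\dot\gamma$ is $1/d$ times the vertical trace of $\dot\gamma$ minus $1/\ell$ times its horizontal trace. Thus $|\nabla\log t|^2=1/d+1/\ell=N/(d\ell)$, and
\[
|\nabla W|^2=\frac N{d\ell}\,\alpha^2\beta^2\,t^{-2\beta}(t-1)^2 .
\]
It follows that $t^{2\beta}\big(W^2-\cR_0-\frac{4N}\nu|\nabla W|^2\big)$ is a quadratic polynomial in $t$ with a double zero at $t=1$. Its value at $t=0$ is
\[
\alpha^2\Big(1-\frac\ell{\nu d}\Big)-\frac{d(d-1)}{N\nu}=\frac{(d-1)\,\ell\,(\ell+4d)}{4dN\nu}>0,
\]
where we used $\nu d-\ell=N(d-1)$. By \eqref{R0},
\[
W^2-\cR-\frac{4N}\nu|\nabla W|^2\ge c\,t^{-2\beta}\big((t-1)^2+\Delta^2\big).
\]
The right side bounds a positive multiple of $|\nabla W|^2$. It also bounds a positive multiple of $W^2\min(1,\fd)^2$. For $t\in[\frac12,2]$ this follows from \eqref{dist}. For other $t$ it follows from $t^{2\beta}W^2\le(1+t)^2\le9(t-1)^2$. Decreasing $c$ gives \eqref{super}.
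\end{proof}

\begin{prop}\label{prop:mono}
For admissible data, the modified Hawking mass
\[
\fm=\tfrac12\rho^\nu\big(1-F/W^2\big),\qquad W=W(\gamma_s),
\]
is nondecreasing, equals $m_0$ on $\pd M$, and tends to $\madm$. Moreover,
\begin{equation}\label{coercive}
\int_1^\infty\rho^{\nu-1}\Big(\min(1,\fd)^2+\frac{\rho D}{W^2}\Big)d\rho\le C(\madm-m_0).
\end{equation}
In particular, $\madm\ge m_0$.
\end{prop}

\begin{proof}
On the boundary $F=0$, so $\fm=m_0>0$ there. Since $W$ has a minimum at $d\Omega^2$, we have $W-1=O(\fd^2)$. Lemma \ref{lem:constraints} then shows that $\fm\to\madm$. By \eqref{Feq},
\[
2\fm_\rho=\frac{\rho^{\nu-1}}{W^2}\Big(\nu(W^2-\cR)+\rho D+\frac{2\rho FW_\rho}W\Big).
\]
Wherever $\fm>0$ we have $\sqrt F<W$. At such points \eqref{Dlower} gives
\[
\frac{2\rho F|W_\rho|}W\le2|\nabla W|\,\rho\sqrt F|\gamma_\rho|_\gamma\le2|\nabla W|\sqrt{4N\rho D}\le4N(1+c)|\nabla W|^2+\frac{\rho D}{1+c}.
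\]
By \eqref{super}, it follows that
\[
2\fm_\rho\ge\rho^{\nu-1}\Big(\nu c\min(1,\fd)^2+\frac c{1+c}\,\frac{\rho D}{W^2}\Big)\ge0
\]
wherever $\fm>0$. So $\fm$ stays positive, the inequality holds for all $\rho>1$, and we may integrate it.
\end{proof}

\section{Convergence of the orbits and its consequences}\label{orbits}

From now on $\madm\le(1+\delta)m_0$, with $\delta$ small in terms of $n$. Let $I=\{\rho:\rho^\nu\ge1+2\delta\}$. On $I$ we have $\phi_S^2\ge\delta$.

\begin{prop}\label{prop:orbits}
On $I$,
\begin{equation}\label{round}
\fd^2\le C\delta\rho^{-\nu}\log(2/\phi_S^2),\qquad\tfrac12\phi_S^2\le F\le2\phi_S^2,\qquad|m-\madm|\le C\delta .
\end{equation}
Furthermore,
\begin{equation}\label{energy}
\int_I\big(\rho^{\nu-1}\fd^2+\rho^\nu D\big)\,d\rho\le C\delta .
\end{equation}
\end{prop}

\begin{proof}
Since $1\le2\fm\le1+\delta$, on $I$ we have
\begin{equation}\label{pinch}
\tfrac12\phi_S^2\le\phi_S^2-\delta\rho^{-\nu}\le F/W^2\le\phi_S^2 .
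\end{equation}
Let $y=\min(1,\fd)$. Then $|y_\rho|\le|\gamma_\rho|_\gamma$ almost everywhere. By \eqref{Dlower}, \eqref{coercive} and \eqref{pinch},
\[
\int_I\rho^{\nu-1}\big(y^2+\rho^2\phi_S^2\,y_\rho^2\big)\,d\rho\le C\delta .
\]
For $\rho\ge2$, the Sobolev inequality on $[\rho,2\rho]$ gives $y^2\le C\delta\rho^{-\nu}$. For $\rho\in I$ with $\rho\le2$, the Cauchy--Schwarz inequality gives
\[
y(\rho)\le y(2)+C\sqrt\delta\Big(\int_\rho^2\phi_S^{-2}\,d\rho\Big)^{1/2}\le C\sqrt{\delta\log(2/\phi_S^2)} .
\]
In particular $y^2\le C\delta\log(2/\delta)<1$ on $I$. So $y=\fd$ there, and the first estimate follows.

For small $\delta$ we now have $1\le W^2\le1+C\fd^2\le2$ on $I$. The bounds on $F$ follow from \eqref{pinch}, and \eqref{energy} follows from \eqref{coercive}. Finally,
\[
|m-\fm|=\tfrac12\rho^\nu F(1-W^{-2})\le C\delta\,\phi_S^2\log(2/\phi_S^2)\le C\delta.\qedhere
\]
\end{proof}

We can now regard the failure of spherical symmetry as a small source term. Define
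\[
\kappa=\frac{\nu m}{\rho^{\nu+1}},\qquad e_\pm=E_\pm+\frac\nu{2\rho}(1-\cR),\qquad j_+=\frac{e_+}{ap},\qquad j_-=\frac{e_-}{aq}.
\]
Then \eqref{pq} and \eqref{Feq} become
\begin{equation}\label{reduced}
p'=k_np+\kappa-e_+,\qquad q'=-k_nq+\kappa-e_-,\qquad F_\rho=2\kappa-F(j_++j_-).
\end{equation}
Note that $1/(ap)=2w_-/F$ and $1/(aq)=2w_+/F$. Hence $F(|j_+|+|j_-|)\le D+\nu|1-\cR|/\rho$. Since $|1-\cR|\le C\fd^2$ on $I$, Proposition \ref{prop:orbits} yields
\begin{equation}\label{source}
\int_I\rho^\nu F\big(|j_+|+|j_-|\big)\,d\rho\le C\delta,\qquad|\kappa-\kappa_*(\rho)|\le C\delta\rho^{-\nu-1},\qquad\kappa>0\quad\text{on }I .
\end{equation}

\section{Construction of the Schwarzschild Slice}\label{development}

We solve the vacuum equations \eqref{vac} with $\tk_n=k_n$, in the form
\begin{equation}
\tp=(1+\xi)p,\qquad\tq=(1+\eta)q,\qquad\trho=\rho+\zeta .
\end{equation}

\begin{prop}\label{prop:dev}
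There is $\Lambda=\Lambda(n)\ge2$ such that, for small $\delta$, equations \eqref{vac} and \eqref{vac-constraint} with $\tk_n=k_n$ have a smooth solution on $\{\rho^\nu\ge1+\Lambda\delta\}$ with $|\xi|,|\eta|\le\frac12$ and
\begin{equation}\label{dev}
|\xi|+|\eta|\le C\delta\rho^{-\nu}\phi_S^{-2},\qquad|\zeta|\le C\delta\rho^{1-\nu}\log(2\rho).
\end{equation}
\end{prop}

\begin{proof}
Write $\tilde\kappa=\kappa_*(\rho+\zeta)$. By \eqref{reduced}, the system \eqref{vac} is equivalent to
\begin{equation}\label{system}
\begin{aligned}
\xi_\rho&=\frac{2w_-}F(\tilde\kappa-\kappa-\kappa\xi)+j_+(1+\xi),\\
\eta_\rho&=\frac{2w_+}F(\tilde\kappa-\kappa-\kappa\eta)+j_-(1+\eta),\\
\zeta_\rho&=w_+\xi+w_-\eta .
\end{aligned}
\end{equation}
The function $k_n$ has cancelled. The ratio $p/q$, which may be arbitrarily large or small, enters only through $w_\pm\in(0,1)$ and the sources controlled by \eqref{source}.

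\emph{Step 1: the far region.} Let $\rho_*\ge3$ be a constant to be chosen. Consider continuous pairs $(\xi,\eta)$ on $[\rho_*,\infty)$ with
\[
\|(\xi,\eta)\|:=\sup\rho^\nu\max(|\xi|,|\eta|)\le1 .
\]
Define $\zeta$ by the last equation of \eqref{system}, with $\zeta(\rho_*)=0$ if $n=3$ and $\zeta(\infty)=0$ if $n\ge4$. Then $\zeta$ is linear in $(\xi,\eta)$, and
\[
|\zeta|\le\|(\xi,\eta)\|\,\rho^{1-\nu}\log\rho\le\rho/2 .
\]
Let $\mathcal T(\xi,\eta)$ be minus the integral from $\rho$ to $\infty$ of the first two right hand sides of \eqref{system}. In this region $F\ge\frac14$, so \eqref{source} gives $\rho^\nu\int_\rho^\infty|j_\pm|\le C\delta$. It follows that $\|\mathcal T(0,0)\|\le C\delta$.

We also have $\kappa\le C\rho^{-\nu-1}$ and $|\pd\tilde\kappa/\pd\zeta|\le C\rho^{-\nu-2}$. Therefore $\mathcal T$ has Lipschitz constant at most $C(\rho_*^{-\nu}\log\rho_*+\delta)$. These constants $C$ do not depend on $\rho_*$. Fix $\rho_*=\rho_*(n)$ large and take $\delta$ small, so that the Lipschitz constant and $\|\mathcal T(0,0)\|$ are both at most $\frac12$. Then $\mathcal T$ has a fixed point of norm at most $C\delta$. It is a smooth solution of \eqref{system}, and it satisfies \eqref{dev} for $\rho\ge\rho_*$.

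The quantity $\tp\tq-F_*(\trho)$ is constant along any solution of \eqref{vac}. For our solution it tends to zero at infinity. So \eqref{vac-constraint} holds wherever the solution is defined.

\emph{Step 2: the near region.} Continue the solution inward from $\rho_*$, for as long as $\rho\in I$ and $|\xi|,|\eta|\le\frac12$. On this interval $\tp$ and $\tq$ are positive. Hence $\trho$ is increasing and $F_*(\trho)>0$, so $1\le\trho\le2\rho_*$. In particular the solution cannot blow up there.

The coefficients in \eqref{system} are of size $1/F$, so we pass to $X=F\xi$ and $Y=F\eta$. The last equation in \eqref{reduced} and $w_++w_-=1$ give
\begin{equation}\label{XY}
\begin{aligned}
X_\rho&=\frac{2w_+\kappa}F\,X+2w_-(\tilde\kappa-\kappa)+Fj_+-Fj_-\xi,\\
Y_\rho&=\frac{2w_-\kappa}F\,Y+2w_+(\tilde\kappa-\kappa)+Fj_--Fj_+\eta .
\end{aligned}
\end{equation}
The singular coefficients are positive, so they cause no growth as $\rho$ decreases. By variation of constants, \eqref{source} and Step 1,
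\begin{equation}\label{gron}
|X(\rho)|+|Y(\rho)|\le C\delta+4\int_\rho^{\rho_*}|\tilde\kappa-\kappa|\,d\rho .
\end{equation}

We estimate $\zeta$ from the constraint \eqref{vac-constraint} rather than from its differential equation. The constraint reads
\[
F_*(\trho)-F_*(\rho)=2(\madm-m)\rho^{-\nu}+X+Y+X\eta .
\]
The derivative of $F_*$ is bounded below on $[1,2\rho_*]$. Hence
\begin{equation}\label{zeta}
|\zeta|+|\tilde\kappa-\kappa|\le C(\delta+|X|+|Y|).
\end{equation}
Now \eqref{gron} and Gronwall's inequality give $|X|+|Y|\le C_1\delta$, with $C_1=C_1(n)\ge1$. By \eqref{round},
\[
|\xi|+|\eta|\le2C_1\delta\,\phi_S^{-2}.
\]
Set $\Lambda=16C_1$ and assume $\Lambda\delta\le1$. Where $\rho^\nu\ge1+\Lambda\delta$ we have $\phi_S^2\ge\Lambda\delta/2$, so the last bound is at most $\frac14$. The solution therefore continues to $\rho^\nu=1+\Lambda\delta$. Finally, \eqref{zeta} gives $|\zeta|\le C\delta$ in the near region.
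\end{proof}

\section{Proof of Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:slices}, the solution in Proposition \ref{prop:dev} comes from a symmetric embedding of $M_\delta$. The image lies in the exterior because $F_*(\trho)=\tp\tq>0$. The induced data are
\[
\tg=ds^2+\trho^2d\Omega^2,\qquad\tk=k_n\,ds^2+\trho\,\tilde b\,d\Omega^2 .
\]
Thus $|\tg-g|_g\le C(\fd+|\zeta|/\rho)$, and \eqref{main-g} follows from \eqref{round} and \eqref{dev}. The ratios of the null expansions are $(1+\xi)\rho/\trho$ and $(1+\eta)\rho/\trho$, which gives \eqref{main-theta}.

Since $\tilde b-b=a(w_+\xi-w_-\eta)$ and $|b|\le a$,
\begin{equation}\label{kpoint}
|\tk-k|_g\le C\big(|\hat k|_g+|\varpi|_g\big)+\frac{Ca}\rho\Big(\fd+|\xi|+|\eta|+\frac{|\zeta|}\rho\Big).
\end{equation}
We have $\rho H=Na$, and the volume between nearby orbits is $\omega_N\rho^Nd\rho/a$. Using \eqref{Dlower} and $\phi_S^2\le2F$, the integral in \eqref{main-k} is at most
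\[
C\int\Big(\rho^\nu D+\rho^{\nu-1}\fd^2+\rho^{\nu-1}\phi_S^2\big(\xi^2+\eta^2+\zeta^2/\rho^2\big)\Big)d\rho ,
\]
taken over $\rho^\nu\geq1+\Lambda\delta$. By \eqref{energy} and \eqref{dev}, this is at most $C\delta+C\delta^2\log(1/\delta)\le C\delta$.

For \eqref{main-L1}, the bound on the metric follows from \eqref{main-g} and $\phi_S^2\ge\delta$. The bound on $\tk-k$ follows from \eqref{main-k} by the Cauchy--Schwarz inequality, because
\[
\int_{M_\delta\cap\{\rho\le A\}}\frac{\rho H}{\phi_S^2}\,d\omega_g=N\omega_N\int_{(1+\Lambda\delta)^{1/\nu}}^A\frac{\rho^N}{\phi_S^2}\,d\rho\le C(n,A)\log(1/\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sph}]
In spherical symmetry $\fd$, $\hat k$ and $\varpi$ vanish. So \eqref{dev} and \eqref{kpoint} give both estimates on $M_\delta=\{s\ge s_1\}$. It remains to extend the embedding over $[0,s_1]$, an interval whose length is not controlled.

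Extend $\tq$ smoothly and positively to $[0,\infty)$. Then use a cutoff function on $[s_1-\epsilon,s_1]$ to make it equal to $\sqrt\delta$ on $[0,s_1-\epsilon]$. The resulting function has positive upper and lower bounds on $[0,s_1]$ which do not depend on $\epsilon$. Solve \eqref{EF} backward from $s_1$. If $\epsilon$ is small, then $\trho$ changes by at most $\delta$ on $[s_1-\epsilon,s_1]$. On the remaining interval the equation is
\[
\trho'=\frac{\delta+F_*(\trho)}{2\sqrt\delta}.
\]
The right side is increasing in $\trho$, and it vanishes at the radius $\rho_e$ given by $\rho_e^\nu=2\madm/(1+\delta)$. As $s$ decreases, $\trho$ therefore moves monotonically toward $\rho_e$.

Both $\rho_e$ and $\trho(s_1)$ are $1+O(\delta)$. So the solution exists on $[0,s_1]$ and satisfies $|\trho-1|\le C\delta$ there. Also $|\rho-1|\le C\delta$ on this interval. Section \ref{sec:slices} now provides the extension, with $\tg=ds^2+\trho^2d\Omega^2$ and $|\tg-g|_g\le C\delta$.
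\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jang}]
In spherical symmetry $\cR=1$, and \eqref{pq} and \eqref{Feq} give
\[
u_\rho=\pi_n-k_n+\frac{E_+-E_-}{2a},\qquad2m_\rho=\rho^\nu\Big(\big(1-\tfrac ba\big)E_++\big(1+\tfrac ba\big)E_-\Big).
\]
We combine these with the Jang equation \eqref{jang} and with $2N-\nu=n$ to obtain
\begin{equation}\label{jangmono}
\begin{aligned}
(2m-\rho^\nu u^2)_\rho&=\rho^\nu\big((1-v)E_++(1+v)E_-\big)+\rho^{\nu-1}u^2\Big(\frac{2N}{1-v^2}-\nu\Big)\\
&\ge\frac{n\rho^{\nu-1}u^2}{1-v^2}.
\end{aligned}
\end{equation}
This is a form of the Bray--Khuri identity. The function $2m-\rho^\nu u^2$ tends to $1$ at the boundary, and it is at most $2m\le1+\delta$. Therefore
\begin{equation}\label{ubounds}
\rho^\nu u^2\le\delta,\qquad n\int_1^\infty\frac{\rho^{\nu-1}u^2}{1-v^2}\,d\rho\le\delta,\qquad\phi_S^2-\delta\rho^{-\nu}\le F_1\le\phi_S^2,
\end{equation}
where $F_1:=F+u^2$. By \eqref{jang},
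\[
|k-\pi|_{\bg}^2=(1-v^2)^2(\pi_n-k_n)^2+Nu^2/\rho^2=nNu^2/\rho^2 .
\]
Since the measure $\phi\,d\omega_{\bg}$ reduces to $\omega_N\rho^Nd\rho$, part (i) follows from \eqref{ubounds}.

Next, $\phi^2=a^2-(b+u)^2$ gives $F_1-\phi^2=2vau$. Define
\[
Z=\frac{|F_1-\phi^2|}\phi=\frac{2|vu|}{\sqrt{1-v^2}} .
\]
By \eqref{ubounds},
\begin{equation}\label{Z}
\int_1^\infty\rho^{\nu-1}Z^2\,d\rho\le4\delta/n .
\end{equation}
The mean curvature has cancelled from $Z$. This is why no bound on the expansions is needed. On $I$ we have $F_1\ge\phi_S^2/2$, and so
\begin{equation}\label{recip}
\Big|\frac1\phi-\frac1{\phi_S}\Big|\le\frac Z{F_1}+\Big|\frac1{\sqrt{F_1}}-\frac1{\phi_S}\Big|\le\frac{2Z}{\phi_S^2}+\frac{C\delta}{\rho^\nu\phi_S^3}.
\end{equation}

Let $s_S(\rho)$ be the distance from the horizon in the Schwarzschild space of mass $m_0$. Normalize the $\bg$ arc length $\bar s(\rho)$ by $\bar s(2)=s_S(2)$. Integrating \eqref{recip} and using \eqref{Z}, we find
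\begin{equation}\label{arclength}
|\bar s-s_S|\le C\sqrt\delta\,\rho\quad(\rho\ge2),\qquad|\bar s-s_S|\le C\sqrt{\frac\delta{\rho-1}}\quad(1+\sqrt\delta\le\rho\le2).
\end{equation}
The function $\rho_S$ is nondecreasing, with derivative at most $\min\big(1,C\max(\bar s,0)\big)$. Also $\rho_S(s_S(\rho))=\rho$. This proves (ii) for $\rho\ge2$. For $1+\sqrt\delta\le\rho\le2$ we have $s_S\le C\sqrt{\rho-1}$, and hence
\[
|\rho_S(\bar s)-\rho|\le C|\bar s-s_S|\big(s_S+|\bar s-s_S|\big)\le C\sqrt\delta+\frac{C\delta}{\rho-1}\le C\sqrt\delta .
\]
For $\rho\le1+\sqrt\delta$, monotonicity shows that $\rho$ and $\rho_S(\bar s)$ both lie in $[1,1+C\sqrt\delta]$. This proves (ii).

In the proof of (iii), constants may depend on $A_1$ and $A_2$. By \eqref{arclength}, the endpoints of the arc length intervals of $U$ and $\widetilde U$ differ by $O(\sqrt\delta)$. By (ii), the affine map between these intervals induces a diffeomorphism $U\to\widetilde U$ with bi-Lipschitz constant $1+O(\sqrt\delta)$. So the volumes differ by $O(\sqrt\delta)$. The Sormani--Wenger estimate \cite[Theorem 5.6]{SW} bounds the intrinsic flat distance by
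\[
\tfrac{n+1}2\,\lambda^{n-1}(\lambda-1)\max\{\operatorname{diam}U,\operatorname{diam}\widetilde U\}\big(|\widetilde U|+|\pd\widetilde U|\big),
\]
where $\log\lambda$ is the Lipschitz distance. This is also $O(\sqrt\delta)$. Finally, on $U$,
\[
\frac{(\phi-\phi_S)^2}\phi\le\frac{2\phi Z^2}{(\phi+\sqrt{F_1})^2}+\frac{C\delta^2}\phi\le CZ^2+\frac{C\delta^2}\phi .
\]
Integrating against $\omega_N\rho^Nd\rho$, and using \eqref{Z} and \eqref{arclength}, gives $\|\phi-\phi_S\|_{L^2(U,\bg)}^2=O(\delta)$.
\end{proof}

\section{Examples}\label{examples}

We prove the four parts of Theorem \ref{thm:sharp} in turn. Let $m(\rho)$ be smooth, nondecreasing and eventually constant, with $m(1)=\frac12$. Suppose that $F=1-2m\rho^{-\nu}$ is positive for $\rho>1$ and has a simple zero at $\rho=1$. Then $g=F^{-1}d\rho^2+\rho^2d\Omega^2$ and $k=0$ are admissible data, by \eqref{Feq}. For a comparison slice we write $d\tilde s=\lambda\,ds$, denote its mass by $\tilde m$, and use \eqref{static} with $\Phi=1-2\tilde m\varrho^{-\nu}$.

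\begin{proof}[Proof of (a)]
Take $k=0$, with $m=\frac12$ for $\rho\le3$ and $m=\frac12(1+\delta)$ for $\rho\ge4$. Let $\epsilon$ be the supremum in the statement, which we may assume is small. Then $\lambda-1$, $\trho-\rho$ and $\tilde b$ are $O(\epsilon)$. By the mean value theorem, each of the intervals $[2,3]$ and $[4,5]$ contains a point where $d\trho/d\rho=1+O(\epsilon)$. At that point $\tilde a^2=F+O(\epsilon)$, and the last equation in \eqref{static} gives $\tilde m=m+O(\epsilon)$. Comparing the two points shows that $\delta\le C\epsilon$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\chi:\IR\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $0<x_0\le1$ and small $\epsilon>0$, let $\gamma(\rho)$ be the Berger metric, with $d=1$, whose parameter is
\[
\log t=x(\rho):=x_0\,\chi\Big(\frac{\log(\rho-1)}{\log\epsilon}\Big).
\]
Thus $x=x_0$ for $\rho\le1+\epsilon$, and $x=0$ for $\rho\ge1+\sqrt\epsilon$. Since $1\le t<3<N+1$, we have $0<\cR\le1$. Solve the linear equation
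\[
F_\rho=\frac\nu\rho(\cR-F)-\frac{\rho F}{4N}|\gamma_\rho|_\gamma^2,\qquad F(1)=0 .
\]
Then $F>0$ for $\rho>1$, and $F_\rho(1)>0$. By Lemma \ref{lem:constraints}, $g=F^{-1}d\rho^2+\rho^2\gamma$ and $k=0$ are admissible vacuum data. They are exactly Schwarzschild for $\rho\ge2$. By \eqref{Feq}, $m$ is nondecreasing, so $F\le\phi_S^2\le\nu(\rho-1)$. Hence
\[
2\madm-1\le C\int_1^2\big(x^2+(\rho-1)x_\rho^2\big)\,d\rho\le\frac{C_2x_0^2}{\log(1/\epsilon)}
\]
for a constant $C_2=C_2(n)$.

For the first assertion, take $\epsilon=\Lambda\delta$ and $x_0^2=\delta\log(1/\epsilon)/C_2$. Then $\madm\le(1+\delta)m_0$, and the orbit $\rho=1+\epsilon$ lies in $M_\delta$. On this orbit $\tg$ is a multiple of $d\Omega^2$, so
\[
|\tg-g|_g\ge cx_0\ge c\sqrt{\delta\log(1/\delta)} .
\]
For the second assertion, take $x_0=1$ and $\log(1/\epsilon)=C_2/\delta$.
\end{proof}

\begin{proof}[Proof of (c)]
We use a thin shell of null dust on a nearly null slice. Fix $\delta$. For $i=2,3,\dots$, let $m$ increase from $\frac12$ to $\frac12(1+\delta)$ on $[\frac52,\frac52+\frac1i]$ and be constant elsewhere. Define $F$ and $\kappa$ from $m$ as before. On $[2,3]$ solve
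\[
q_\rho=\frac{2\kappa q}{F+q^2},\qquad q(2)=\frac1i .
\]
Extend $q$ smoothly and positively, so that $q=\sqrt F$ outside $[\frac32,4]$. Define spherically symmetric data by
\[
p=F/q,\qquad ds=\frac{2\,d\rho}{p+q},\qquad b=\tfrac12(p-q),\qquad k_n=\frac{\kappa-q'}q .
\]
By \eqref{pq} and \eqref{Feq}, $E_-=0$ and $E_+=2m'/(\rho^\nu q)\ge0$. Outside $[\frac32,4]$ the data are static slices of Schwarzschild. So they are admissible.

On $[2,3]$ we have $q'=\kappa$, and hence $k_n=0$. On this interval $iq$ converges uniformly to a positive continuous function $q_\infty$, and $a$ is comparable to $i$. Moreover $\rho b/i$ converges in $L^1(d\rho)$ to $\rho F_\infty/(2q_\infty)$, where $F_\infty$ is the limit of $F$. This function has a jump at $\rho=\frac52$.

Suppose that for infinitely many $i$ there is a comparison slice with $\|\tk-k\|_{L^r}<B$. The annulus has volume $O(1/i)$, so $\|\tk-k\|_{L^1}\to0$ by H\"older's inequality. Its radial and tangential parts give
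\begin{equation}\label{exc}
\int|\tk_n|\,d\tilde s\to0,\qquad\frac1i\int_2^3|\trho\,\tilde b-\rho b|\,d\rho\to0 .
\end{equation}
By the second limit, $\tilde b=O(i)$ at some point. The difference $\tilde a^2-\tilde b^2$ is bounded, so $\tilde a=O(i)$ at that point too. By \eqref{static}, the first limit and Gronwall's inequality, $|\tilde a|+|\tilde b|=O(i)$ on all of $[2,3]$.

It follows that $d\trho/d\rho=\lambda\tilde a/a$ is bounded, and that the total variation of $\tilde b/i$ tends to zero. So a subsequence of $\trho\,\tilde b/i$ converges uniformly to a continuous function. By \eqref{exc}, this function equals $\rho F_\infty/(2q_\infty)$ almost everywhere. That is impossible, so the data with large $i$ have the required property.
\end{proof}

\begin{proof}[Proof of (d)]
We use the long necks of Lee and Sormani \cite{LS}. Take $k=0$ and $F=\epsilon(\rho-1)$ on $[1,1+\delta/(4\nu)]$. For small $\epsilon$, the function $m$ is increasing there and $2m<1+\delta$. Extend $m$ as at the start of this section, keeping $2m\le1+\delta$. The collar $M\setminus M_\delta$ then has length at least $\sqrt{\delta/(\nu\epsilon)}$.

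Suppose that a comparison slice on the collar has $\|\tk\|_{L^1}<B$. Then the primitive $K=\int\tk_n\,d\tilde s$, started at the horizon, is bounded in terms of $B$ and $n$. By \eqref{static}, the functions $e^{-K}\tp$ and $e^K\tq$ have $\tilde s$-derivatives at least $c(B,n)>0$. So for any $L$, both exceed $L$ in absolute value outside two intervals of length at most $2L/c(B,n)$. But their product is $1-2\tilde m\trho^{-\nu}$, which is bounded in terms of $n$. The length of the collar is therefore bounded in terms of $B$ and $n$. This fails for small $\epsilon$.
\end{proof}

\begin{thebibliography}{BDKS26}

\bibitem[BLP20]{BLP} R. Bettiol, E. Lauret and P. Piccione, \emph{The first eigenvalue of a homogeneous CROSS}, arXiv:2001.08471.

\bibitem[Bou84]{Bou} W. Boucher, \emph{Positive energy without supersymmetry}, Nuclear Phys. B 242 (1984), 282--296.

\bibitem[Bra01]{Bray} H. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. 59 (2001), 177--267.

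\bibitem[BDKS26]{BDKS} H. Bray, T. Dolmen, M. Khuri and D. Schmidt, \emph{Proof of the Penrose conjecture for maximally parameterized initial data sets}, arXiv:2610.20559.

\bibitem[BK10]{BK} H. Bray and M. Khuri, \emph{A Jang equation approach to the Penrose inequality}, Discrete Contin. Dyn. Syst. 27 (2010), 741--766.

\bibitem[BL09]{BL} H. Bray and D. Lee, \emph{On the Riemannian Penrose inequality in dimensions less than eight}, Duke Math. J. 148 (2009), 81--106.

\bibitem[BKS21]{BKS} E. Bryden, M. Khuri and C. Sormani, \emph{Stability of the spacetime positive mass theorem in spherical symmetry}, J. Geom. Anal. 31 (2021), arXiv:1906.11352.

\bibitem[DH06]{DH} M. Dafermos and G. Holzegel, \emph{On the nonlinear stability of higher-dimensional triaxial Bianchi IX black holes}, Adv. Theor. Math. Phys. 10 (2006), arXiv:gr-qc/0510051.

\bibitem[Don24]{Dong1} C. Dong, \emph{Stability for the 3D Riemannian Penrose inequality}, arXiv preprint, 2024.

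\bibitem[Don26]{Dong2} C. Dong, \emph{The Penrose conjecture for initial data sets satisfying a $2$-convexity condition}, arXiv:2607.20741.

\bibitem[Hay96]{Hay} S. Hayward, \emph{Gravitational energy in spherical symmetry}, Phys. Rev. D 53 (1996), 1938--1949.

\bibitem[HI01]{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.

\bibitem[KK24]{KK} M. Khuri and H. Kunduri, \emph{The spacetime Penrose inequality for cohomogeneity one initial data}, arXiv:2404.13247.

\bibitem[LS12]{LS} D. Lee and C. Sormani, \emph{Near-equality of the Penrose inequality for rotationally symmetric Riemannian manifolds}, Ann. Henri Poincar\'e 13 (2012), arXiv:1109.2165.

\bibitem[MO94]{MO} E. Malec and N. \'O Murchadha, \emph{Trapped surfaces and the Penrose inequality in spherically symmetric geometries}, Phys. Rev. D 49 (1994), 6931--6934.

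\bibitem[MS15]{MS} C. Mantoulidis and R. Schoen, \emph{On the Bartnik mass of apparent horizons}, Classical Quantum Gravity 32 (2015), 205002.

\bibitem[OR06]{OR} N. \'O Murchadha and K. Roszkowski, \emph{Embedding spherical spacelike slices in a Schwarzschild solution}, Classical Quantum Gravity 23 (2006), arXiv:gr-qc/0307050.

\bibitem[Ope26]{OAI} OpenAI, \emph{The spacetime Penrose inequality and enclosing area} and \emph{Equality and rigidity in the spacetime Penrose inequality}, preprints, github.com/openai/math, 2026.

\bibitem[Pen73]{Pen} R. Penrose, \emph{Naked singularities}, Ann. New York Acad. Sci. 224 (1973), 125--134.

\bibitem[Sch22]{Sch} E. Schaal, \emph{Stability of the spacetime Penrose inequality in spherical symmetry}, arXiv:2212.12805.

\bibitem[SW11]{SW} C. Sormani and S. Wenger, \emph{The intrinsic flat distance between Riemannian manifolds and other integral current spaces}, J. Differential Geom. 87 (2011), 117--199.

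\bibitem[Tow84]{Tow} P. Townsend, \emph{Positive energy and the scalar potential in higher dimensional (super)gravity theories}, Phys. Lett. B 148 (1984), 55--59.

\bibitem[Zil82]{Zil} W. Ziller, \emph{Homogeneous Einstein metrics on spheres and projective spaces}, Math. Ann. 259 (1982), 351--358.

\end{thebibliography}

\end{document}
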